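# Multi-Source Power Estimation without Cluster Separation: Optimal Rates and Resolution Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately the transmit powers of $K$ multi-antenna sources can be inferred when the channel, the data and the noise level are unknown. Two estimators are given, for known and for unknown numbers of antennas per source. They require no separation of eigenvalue clusters and obey finite-size error bounds under a fourth moment condition. In the Gaussian model, with bounded signal-to-noise ratio and with numbers of sensors $N$ and samples $M$ at most proportional to the number $n$ of transmit antennas, the bounds are shown to be optimal up to constants, source by source. At fixed signal-to-noise ratio, consistent estimation is then possible exactly when $NM\gg n^{2K/(K+1)}$ for known antenna numbers, and when $NM\gg n^{4K/(2K+1)}$ otherwise. For proportional dimensions, the respective resolution limits are $N^{-1/K}$ and $N^{-1/(2K-1)}$.

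## I. Introduction

A secondary network that reuses licensed spectrum needs to know how many primary users are active and how strongly each of them is received. It usually has no access to their pilots or channels. With $N$ sensors and $M$ samples, it observes a single matrix $\mathbf Y=\mathbf H\mathbf P^{1/2}\mathbf X+\sigma\mathbf W$. The diagonal matrix $\mathbf P$ lists the powers $P_1,\dots,P_K$, each repeated as many times as the source has antennas. The designer must decide how many sensors and samples are needed to recover these powers, and how close two powers may be.

Couillet, Silverstein, Bai and Debbah [1, Theorem 2], extending the method of Mestre [2], constructed a strongly consistent estimator of $P_k$. It needs the antenna numbers $n_k$, proportional dimensions, and two conditions that isolate the eigenvalue cluster of $P_k$ from those of the noise and of the other sources. These conditions exclude close powers and strong noise, and the weakest sources are lost when $N<n$. No rate is given. The moment method used for comparison in [1] avoids separation, but requires $K$, the $n_k$ and $\sigma^2$.

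Most later progress concerns the simpler sample covariance model. There, the fluctuations of Mestre's estimator are obtained in [3]. Separation and known multiplicities are dispensed with in [4], [5], for fixed eigenvalues and proportional dimensions, and moment estimators are extended to mixed effects models in [6]. Kong and Valiant [7] show that sublinear sample sizes suffice. On the converse side, tight bounds are known for sketching a single even Schatten norm of an arbitrary matrix [8], [9], and nearly tight bounds for the other Schatten norms [10]. Minimax rates for unrestricted singular values in noise of known variance are studied in [11], and a Cramér–Rao bound for randomly drawn population eigenvalues in [12]. To our knowledge, none of these results gives the optimal accuracy for an individual power in the model of [1], or the dimensions at which its estimation becomes possible.

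The present work answers both questions. Theorem 2 removes the separation conditions, the proportionality of the dimensions and the knowledge of the $n_k$ from the main theorem of [1]. It replaces consistency by error bounds that are explicit in $n,N,M,\sigma^2$ and in the gaps between the powers. Theorem 3 shows that no estimator improves on these bounds by more than a constant factor, in a range of dimensions that contains the regime of [1].

Several ingredients are borrowed. The cycle statistics of Section III come from Li, Nguyen and Woodruff [8], and were analyzed under fourth moments for sample covariance matrices in [7]. Inversion through a Hankel system is Prony's method, used in a related setting in [5]. The exponents $2K-1$ and $K$, and the comparison of measures through polynomials, are familiar from finite mixtures [13]–[15]. Priors with matched moments go back to [16], and a moment-preserving path combined with Gaussian smoothing is used in [10]. The main new step is Proposition 1. It bounds the derivatives of the law of $\mathbf Y$ with respect to the power of one antenna, at any fixed noise level and with no logarithmic loss.

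Section II sets out the model. Section III estimates the moments of $\mathbf P$, and Section IV derives the power estimators. Section V proves their optimality and discusses the resulting thresholds. Section VI concludes.

*Notations:* The symbols $c,C,n_0$ denote positive constants depending only on $K$ and on the constant $A$ of Section II; $c$ and $C$ may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. For a finite measure, $\|\cdot\|$ is the total variation norm, equal to one for probability measures, and $*$ is convolution. The divided difference of $f$ at $x_1,\dots,x_m$ is $f[x_1,\dots,x_m]$. By the Hermite–Genocchi formula, its norm is at most the supremum of $\|f^{(m-1)}\|$ on the convex hull of the nodes.

## II. System Model

Source $k\in\{1,\dots,K\}$ has $n_k$ antennas and power $P_k$, and $n=\sum_kn_k$. As in [1], the receiver observes
$$\mathbf Y=\mathbf H\mathbf P^{1/2}\mathbf X+\sigma\mathbf W\in\mathbb C^{N\times M},$$
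where $\mathbf H$ is $N\times n$, $\mathbf X$ is $n\times M$, and $P_k$ appears $n_k$ times on the diagonal of $\mathbf P$. With $\mathbf G=\sqrt N\mathbf H$ and $v=N\sigma^2$, it is equivalent to observe
$$\mathbf Z=\sqrt N\,\mathbf Y=\mathbf G\mathbf P^{1/2}\mathbf X+\sqrt v\,\mathbf W .$$

**Assumption 1.** The entries of $\mathbf G,\mathbf X,\mathbf W$ are mutually independent, with zero mean, unit variance and fourth absolute moments at most $A$. Moreover $A^{-1}\le P_1\le\dots\le P_K\le A$, and $n_k\ge n/A$ for all $k$.

Neither $A$ nor $\sigma^2\ge0$ is known to the receiver. The accuracy of inference will be governed by
$$\gamma=\frac{(n+N\sigma^2)^2}{NM}+\frac nN+\frac nM,\qquad \varepsilon_r=\frac{\gamma^{1/2}+\gamma^{r/2}}{n}. \tag{1}$$

**Remark 1.** In the regime of [1], the powers and $\sigma^2$ are fixed, and $M/N$ and $N/n_k$ have positive finite limits. Assumption 1 then holds for some $A$, and $\varepsilon_r$ is of order $1/N$ for every $r$.

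## III. Moment Analysis

We estimate $\tau_j=\operatorname{tr}\mathbf P^j=\sum_kn_kP_k^j$ for $j\ge2$. The first moment is left out because it is confounded with the noise level.

Let $2\le j\le\min(N,M)$. Choose $j$ disjoint groups of $\lfloor N/j\rfloor$ sensors and $j$ disjoint groups of $\lfloor M/j\rfloor$ time instants. Let $\mathbf Z^{a,b}$ be the block of $\mathbf Z$ formed by sensor group $a$ and time group $b$, and set
$$\hat\tau_j=\frac{\Re\operatorname{tr}\big[\mathbf Z^{1,1}(\mathbf Z^{2,1})^{\sf H}\,\mathbf Z^{2,2}(\mathbf Z^{3,2})^{\sf H}\cdots\mathbf Z^{j,j}(\mathbf Z^{1,j})^{\sf H}\big]}{\lfloor N/j\rfloor^j\lfloor M/j\rfloor^j}.$$

**Theorem 1.** *Under Assumption 1, $\mathrm E\hat\tau_j=\tau_j$ and $\operatorname{Var}\hat\tau_j\le C_j(\gamma+\gamma^j)$, where $C_j$ depends only on $j$ and $A$.*

*Proof.* Constants in this proof may depend on $j$. The statistic $\hat\tau_j$ is the real part of the average of
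$$\xi=\prod_{l=1}^jZ_{i_lt_l}\overline{Z_{i_{l+1}t_l}},\qquad i_{j+1}=i_1,$$
over $i_l$ in sensor group $l$ and $t_l$ in time group $l$. We view $\xi$ as a cycle with vertices $i_1,t_1,\dots,i_j,t_j$. Its $2j$ edges are distinct entries of $\mathbf Z$.

Let $d_b$ be the $b$-th diagonal entry of $\mathbf P$, and expand every edge as
$$Z_{it}=\sum_{b=1}^n\sqrt{d_b}\,G_{ib}X_{bt}+\sqrt v\,W_{it}.$$
In each term of the expansion, an edge carries either noise or an antenna label $b$. A term has zero mean if some entry of $\mathbf G$, $\mathbf X$ or $\mathbf W$ occurs in it exactly once. In $\mathrm E\xi$, no edge can therefore carry noise, and adjacent edges must carry the same label. Hence $\mathrm E\xi=\sum_bd_b^j=\tau_j$.

Consider now two cycles $\xi,\xi'$. They can share a vertex only at the same position. Let $S$ be the set of shared positions. If $S$ is empty, they are independent. Otherwise, let $a$ be the number of maximal arcs of consecutive positions in $S$, with $a=0$ if $S$ is the whole cycle. Exactly $|S|-a$ edges are shared. We claim that
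$$|\operatorname{Cov}(\xi,\xi')|\le Cn^a(n+v)^{|S|-a}. \tag{2}$$

If $S$ is a single sensor $i$, the cycles are independent given row $i$ of $\mathbf G$. Their common conditional mean is $\sum_bd_b^j|G_{ib}|^2$, whose variance is at most $Cn$. A single time instant is handled in the same way.

If $|S|\ge2$, the positions in $S$ cut the two cycles into $2|S|$ segments, each with two distinct endpoints. Take a nonvanishing term of $\mathrm E\xi\overline{\xi'}$. Noise can occur only on shared edges, and then in both cycles. Suppose that it does so on $e\le|S|-a$ edges. Each of the other $2(|S|-e)$ segments carries a constant label, since its interior vertices are not shared. This label must also be carried by a second segment, since the factor at an endpoint has to be matched. There are thus at most $Cn^{|S|-e}$ labelings. No variable occurs more than four times, so each labeling contributes at most $Cv^e$. Summing over $e$, and noting that $\tau_j^2\le Cn^2$, gives (2).

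The fraction of pairs with pattern $S$ is at most $CN^{-a_1}M^{-a_2}$, where $a_1$ and $a_2$ count the sensor and time positions in $S$. These two types of positions alternate. By (2), an arc with $\ell$ positions therefore contributes a factor at most
$$\Big(\frac{(n+v)^2}{NM}\Big)^{\ell/2}\ \ (\ell\text{ even}),\qquad \frac n{\min(N,M)}\Big(\frac{(n+v)^2}{NM}\Big)^{(\ell-1)/2}\ \ (\ell\text{ odd}).$$
Both are at most $\gamma^{\lceil\ell/2\rceil}$. Every arc is followed by an unshared position, so the exponents $\lceil \ell/2\rceil$ add up to a number between $1$ and $j$. The whole cycle contributes at most $C\gamma^j$. Summing over $S$ completes the proof. ∎

In particular, for $r\le 2K+1$, the error $\eta_r=n^{-1}\max_{2\le j\le r}|\hat\tau_j-\tau_j|$ satisfies
$$\Pr(\eta_r>\lambda\varepsilon_r)\le C\lambda^{-2},\qquad\lambda>0. \tag{3}$$

## IV. Multi-Source Power Inference

When the $n_k$ are known, let $(\check P_1,\dots,\check P_K)$ minimize
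$$\max_{2\le j\le K+1}\Big|\sum_kn_kp_k^j-\hat\tau_j\Big|\qquad\text{over }0\le p_1\le\dots\le p_K .$$
When they are unknown, solve the linear system
$$\sum_{b=0}^{K-1}\hat\tau_{i+b+2}\,a_b=-\hat\tau_{i+K+2},\qquad 0\le i<K, \tag{4}$$
and let $\hat P_1<\dots<\hat P_K$ be the roots of $t^K+\sum_ba_bt^b$. Define $\hat n_1,\dots,\hat n_K$ by $\sum_k\hat n_k\hat P_k^j=\hat\tau_j$ for $2\le j\le K+1$. If (4) is singular, or if the roots are not positive and distinct, the output is arbitrary.

To describe the errors, let $\omega_k$ be the positive solution of
$$\omega_k\prod_{l\ne k}\big(\omega_k+|P_k-P_l|\big)=\bar\varepsilon,\qquad \bar\varepsilon=\min(\varepsilon_{K+1},1). \tag{5}$$
For distinct powers, put
$$\Pi_k=\prod_{l\ne k}|P_k-P_l|,\qquad\Delta_k=\min\Big(A^{-1},\min_{l\ne k}|P_k-P_l|\Big),\qquad\Lambda=\min_k\Delta_k\Pi_k^2. \tag{6}$$
The following is the main result.

**Theorem 2.** *Let Assumption 1 hold, with $\min(N,M)\ge2K+1$.*

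*(i) (Known $n_k$; equal powers allowed.) If $1\le\lambda\le1/\varepsilon_{K+1}$, then with probability at least $1-C\lambda^{-2}$, for all $k$,*
$$|\check P_k-P_k|\le C\lambda\,\omega_k .$$

*(ii) (Unknown $n_k$ and $n$.) If the powers are distinct and $1\le\lambda\le c\Lambda/\varepsilon_{2K+1}$, then with probability at least $1-C\lambda^{-2}$, for all $k$,*
$$|\hat P_k-P_k|\le C\lambda\,\frac{\varepsilon_{2K+1}}{\Pi_k^2},\qquad\frac{|\hat n_k-n_k|}n\le C\lambda\,\frac{\varepsilon_{2K+1}}{\Delta_k\Pi_k^2}.$$

*(iii) (Unknown $K$ as well.) Consider the regime of Remark 1, with distinct powers and arbitrary limiting ratios. Let $\hat K$ be the least $k\ge0$ such that $\det[\hat\tau_{a+b+2}/N]_{a,b=0}^k\le N^{-1/4}$ (or $0$ if there is none), and use $\hat K$ in (4). Almost surely, $\hat K=K$ for all large $N$, $\hat P_k\to P_k$ and $\hat n_k/n_k\to1$. Moreover, $N(\hat P_k-P_k)$ and $\hat n_k-n_k$ are bounded in probability.*

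**Remark 2.** Part (iii) applies when all eigenvalue clusters have merged, and also when $N<n$. The obstruction noted in [1, Remark 2] is therefore specific to the estimator studied there.

The proof combines (3) with two deterministic stability results.

### A. Known multiplicities

**Lemma 1.** *Let $0\le p_1\le\dots\le p_K$ and $\eta\le1$ satisfy $|\sum_ln_l(p_l^j-P_l^j)|\le2n\eta$ for $2\le j\le K+1$. Then $e_k=|p_k-P_k|$ satisfies*
$$e_k\prod_{l\ne k}\big(e_k+|P_k-P_l|\big)\le C\eta .$$

*Proof.* The case $j=2$ gives $p_K\le C$. Fix $k$ with $e_k>0$. Let $I_l$ be the closed interval between $P_l$ and $p_l$, and let $\epsilon_l=1$ if $p_l\ge P_l$ and $\epsilon_l=-1$ otherwise. Both endpoints of $I_l$ are nondecreasing in $l$. If $\epsilon_l\ne\epsilon_{l+1}$, then $\max I_l\le\min I_{l+1}$.

For each such sign change, select the point $y_l=\max I_l$ if $l<k$, and the point $y_{l+1}=\min I_{l+1}$ if $l\ge k$. The selected points $y_i\in I_i$ have distinct indices $i\ne k$. The polynomial $q(t)=\prod_i(t-y_i)$ has degree at most $K-1$ and bounded coefficients. Its sign in the interior of $I_l$ is $\epsilon_l\epsilon_K$. Since a primitive of $tq(t)$ involves only $t^2,\dots,t^{K+1}$,
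$$\sum_ln_l\int_{I_l}t|q(t)|\,dt=\Big|\sum_ln_l\int_{P_l}^{p_l}tq(t)\,dt\Big|\le Cn\eta. \tag{7}$$

Call $l$ *displaced* if $e_l\ge|P_l-P_k|/2$; the index $k$ is displaced. Let $E\ge e_k$ be the largest $e_l$ among displaced indices, attained at $l^*$. The interval $I_{l^*}$ has length $E$ and lies within $3E$ of $P_k$. On half of it, $t\ge1/(2A)$. From this half, remove the points within $E/(8K)$ of some $y_i$. A set of measure at least $E/4$ remains, on which
$$|t-y_i|\ge c\big(E+|y_i-P_k|\big)\ge c\big(E+|P_i-P_k|\big).$$
The last step holds because $E\ge|P_i-P_k|/2$ if $i$ is displaced, while $|y_i-P_k|\ge|P_i-P_k|/2$ if it is not. For the indices that were not selected, we use $E+|P_i-P_k|\le C$. The term $l^*$ of (7) is thus at least $cnE\prod_{i\ne k}(E+|P_i-P_k|)$, which proves the lemma. ∎

By the minimizing property, $\check P$ satisfies the hypothesis of Lemma 1 with $\eta=\lambda\varepsilon_{K+1}$ whenever $\eta_{K+1}\le\lambda\varepsilon_{K+1}$. Comparison with (5) gives $e_k\le C\lambda\omega_k$, and Theorem 2(i) follows from (3).

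### B. Unknown multiplicities

The next lemma is proved in Appendix A. Its last assertion will serve in Section V.

**Lemma 2.** *Let $\nu=\sum_{l=1}^mw_l\delta_{x_l}$, with $m\le K$, distinct $x_l\in[A^{-1},A]$ and $w_l\in[A^{-3},A^2]$. Define $\Pi_l,\Delta_l,\Lambda$ from the $x_l$ as in (6). Let $\mathcal L$ be a real linear form on polynomials of degree less than $2m$, and write $\mathcal E(f)=\mathcal L(f)-\int f\,d\nu$. Suppose that $|\mathcal E(t^j)|\le\eta\le c\Lambda$ for $0\le j<2m$.*

*Then there is a unique monic $\hat q$ of degree $m$ with $\mathcal L(t^j\hat q)=0$ for $0\le j<m$. Its roots $\hat x_l$ are real and simple, and $\mathcal L(f)=\sum_l\hat w_lf(\hat x_l)$ with*
$$|\hat x_l-x_l|\le C\eta/\Pi_l^2,\qquad|\hat w_l-w_l|\le C\eta/(\Delta_l\Pi_l^2).$$
*If moreover $\mathcal E(t^j)=0$ for $j<2m-1$ and $\mathcal E(t^{2m-1})=\eta$, then $|\hat x_l-x_l|\ge c\eta/\Pi_l^2$.*

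Apply the lemma to $\nu=\sum_k(n_k/n)P_k^2\delta_{P_k}$ and $\mathcal L(t^j)=\hat\tau_{j+2}/n$. The equations for $\hat q$ are exactly (4), and $\hat w_k=\hat n_k\hat P_k^2/n$. Together with (3), this proves Theorem 2(ii).

### C. Number of sources

In the regime of Remark 1, $\operatorname{Var}\hat\tau_j$ is bounded. Chebyshev's inequality and the Borel–Cantelli lemma give $(\hat\tau_j-\tau_j)/N=O(N^{-1/3})$ almost surely, for each $j$.

The matrix $[\tau_{a+b+2}/N]_{a,b=0}^k$ is a moment matrix of a positive measure with $K$ atoms. Its determinant has a positive limit if $k<K$, and vanishes if $k=K$. The empirical determinants differ from these by $O(N^{-1/3})$, so $\hat K=K$ eventually. Lemma 2 then gives the almost sure convergence, and part (ii) gives the bounds in probability. This completes the proof of Theorem 2. ∎

## V. Limits of Power Inference

We now show that the power estimates of Theorem 2 have the best possible order.

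**Assumption 2.** The entries of $\mathbf G,\mathbf X,\mathbf W$ are standard complex Gaussian, $\max(N,M)\le An$, and $n\le AN\sigma^2$.

The last inequality bounds the signal-to-noise ratio at each sensor. The conditions on the dimensions hold in the regime of Remark 1 for every fixed $\sigma^2>0$.

**Theorem 3.** *Fix a system satisfying Assumptions 1 and 2, with $n\ge n_0$. Let $k\in\{1,\dots,K\}$, and let $\tilde P$ be any measurable function of $\mathbf Y$. The systems below are Gaussian, with the same $K,N,M$, ordered powers $P_l'$, and a noise variance in $[\sigma^2/2,2\sigma^2]$.*

*(i) There is a system with the same $n_l$ and with $P_l\le P_l'\le P_l+\omega_l/2$ for all $l$, under which*
$$\Pr\big(|\tilde P-P_k'|\ge c\,\omega_k\big)\ge1/4 .$$

*(ii) If the $P_l$ are distinct, there is a system with $n_l/2\le n_l'\le2n_l$ and $|P_l'-P_l|\le\Delta_l/4$ for all $l$, under which*
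$$\Pr\Big(|\tilde P-P_k'|\ge c\,\frac{\min(\varepsilon_{2K+1},\Lambda)}{\Pi_k^2}\Big)\ge1/4 .$$

Both parts rest on Le Cam's inequality. If $Q,Q'$ are two laws for the observation and $d=|P-P'|$, then
$$Q\big(|\tilde P-P|\ge d/2\big)+Q'\big(|\tilde P-P'|\ge d/2\big)\ge1-\tfrac12\|Q-Q'\|. \tag{8}$$
Throughout, $\theta$ is a sufficiently small constant, and $c,C$ do not depend on it until it is fixed at the end of each proof.

### A. Influence of one antenna

Put $\rho=v/\sqrt{NM}$. Assumption 2 gives $\rho\ge A^{-2}$ and $\gamma\asymp\rho^2$, so that
$$\varepsilon_r\asymp\rho^r/n,\qquad 2\le r\le 2K+1. \tag{9}$$

Let $\Gamma_s$ be the law of $\sqrt s\,\mathbf W$. Let $\mu_t$ be the law of $\sqrt t\,\mathbf g\mathbf x^{\sf T}$, where $\mathbf g\in\mathbb C^N$ and $\mathbf x\in\mathbb C^M$ are independent standard Gaussian vectors. The law of $\mathbf Z$ is $\Gamma_v*\mu_{P_1}^{*n_1}*\dots*\mu_{P_K}^{*n_K}$. For the Fourier transform $\mathcal FQ(\Theta)=\int e^{i\Re\operatorname{tr}\Theta^{\sf H}\mathbf Z}\,dQ$, Gaussian integration gives
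$$\mathcal F\Gamma_s=e^{-s\|\Theta\|_F^2/4},\qquad\mathcal F\mu_t=\det\big(\mathbf I+t\Theta\Theta^{\sf H}/4\big)^{-1}. \tag{10}$$

Set $s=v/(4K)$, $L=\lfloor n/(4KA)\rfloor$ and $\mathcal J=[1/(2A),2A]$. We take $n_0$ so large that $s\ge4A$. For a reference power $p\in\mathcal J$ and $0\le t\le2A$, define
$$U(t)=\Gamma_{s-t}*\mu_t*\mu_p^{*L},\qquad V(t)=\frac{U'(t)}t,\qquad R(t)=\frac{U(t)-U(0)}{t^2}.$$
Thus $U(t)$ describes one antenna of power $t$, hidden among noise and $L$ other antennas. The noise is lowered so that the total energy does not depend on $t$.

**Proposition 1.** *There are constants $\rho_0,\kappa_0>0$, depending only on $K$ and $A$, with the following property. Let $\kappa=\infty$ if $\rho\ge\rho_0$, and $\kappa=\kappa_0$ otherwise. For $p,t\in\mathcal J$ with $|t-p|\le\kappa$, and $0\le j\le2K$,*
$$\|U^{(j)}(t)\|\le C\rho^{-j},\qquad\|V^{(j)}(t)\|+\|R^{(j)}(t)\|\le C\rho^{-j-2}.$$

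The proof is given in Appendix B. Below, we perturb a set $\mathcal K$ of $m$ sources whose powers are within $\kappa$ of that of source $k$. Either $\kappa=\infty$ and $m=K$, or $\rho\asymp1$. In both cases,
$$\rho^{-m}\le C\rho^{-K}. \tag{11}$$

### B. Proof of Theorem 3(i)

We first move the powers apart. The triangle inequality in (5) gives $|\omega_l-\omega_i|\le|P_l-P_i|$, and clearly $\omega_l\le1$. Put $P_l^0=P_l+l\omega_l/(4K)$. For $l<i$,
$$P_i^0-P_l^0\ge\frac34(P_i-P_l)+\frac{\omega_i}{4K}\ge\frac{P_i-P_l+\omega_l+\omega_i}{8K}.$$
In the box $|p_l-P_l^0|\le\omega_l/(16K)$, the $p_l$ are therefore ordered, they lie in $[P_l,P_l+\omega_l/2]$, and $|p_l-p_i|\asymp\omega_l+|P_l-P_i|$ for $i\ne l$. By (5),
$$\prod_{i\ne l}|p_l-p_i|\asymp\bar\varepsilon/\omega_l. \tag{12}$$

Let $\mathcal K=\{l:|P_l^0-P_k^0|\le\kappa/4\}$. Starting from $P^0$, keep $p_l$ fixed for $l\notin\mathcal K$, and solve
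$$\frac{dp_l}{du}=\frac1{n_l\,p_l\prod_{i\in\mathcal K\setminus\{l\}}(p_l-p_i)},\qquad l\in\mathcal K. \tag{13}$$
By (12), $|dp_l/du|\le C\omega_l/(n\bar\varepsilon)$ in the box. Up to time $u_1=\theta n\bar\varepsilon$, the solution thus stays in the box, and each coordinate moves by at most $C\theta\le\kappa/8$.

For $l=k$, the factors of (12) that are absent from (13) are at least $\kappa/8$. Hence $dp_k/du$ has constant sign and modulus at least $c\omega_k/(n\bar\varepsilon)$, so that
$$|p_k(u_1)-p_k(0)|\ge c\theta\omega_k. \tag{14}$$

Let $v_u=v-\sum_ln_l(p_l(u)-P_l^0)$. It stays in $[v/2,2v]$, because $C\theta n\le v/2$. Let $Q_u$ be the law of $\mathbf Z$ with powers $p_l(u)$ and noise parameter $v_u$.

Take $p=p_k(u)$ as reference power. Since $n_k\ge KL+1$ and $v_u\ge Ks$, we can write $Q_u=B_u*\prod_{l\in\mathcal K}U(p_l)$ for a probability measure $B_u$, where products of measures are convolutions. Put
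$$\phi(t)=e^{t\|\Theta\|_F^2/4}\det(\mathbf I+t\Theta\Theta^{\sf H}/4)^{-1}.$$
By (10), $\mathcal FQ_u$ equals $\prod_l\phi(p_l)^{n_l}$ times a factor independent of $u$. Likewise, $\mathcal FU(t)$ equals $\phi(t)$ times a factor independent of $t$. Logarithmic differentiation and (13) give
$$\frac d{du}\mathcal FQ_u=\mathcal F(B_u*D_u),\qquad D_u=\sum_{l\in\mathcal K}\frac{V(p_l)*\prod_{i\in\mathcal K\setminus\{l\}}U(p_i)}{\prod_{i\in\mathcal K\setminus\{l\}}(p_l-p_i)}.$$
Testing against Schwartz functions yields $\|Q_{u_1}-Q_0\|\le u_1\sup_u\|D_u\|$.

The terms of $D_u$ are large when powers are close, but they cancel. Write $z_1,\dots,z_m$ for the $p_l$ with $l\in\mathcal K$. Let $f_a(t)=t^{a-1}U(t)$ for $1\le a<m$, and $f_m=V$. In the commutative algebra of finite measures,
$$D_u=\frac{\det[f_a(z_b)]_{a,b=1}^m}{\prod_{a<b}(z_b-z_a)}=\det\big[f_a[z_1,\dots,z_b]\big]_{a,b=1}^m .$$
The first equality is the expansion along the last row, and the second follows by column operations.

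On $\mathcal J$ we have $t\le C\rho$. By Proposition 1 and Leibniz's rule, entry $(a,b)$ of the last matrix has norm at most $C\rho^{a-b}$ if $a<m$, and at most $C\rho^{-1-b}$ if $a=m$. Every term of the determinant therefore has norm at most $C\rho^{-m-1}$. By (9) and (11),
$$\|Q_{u_1}-Q_0\|\le C\theta n\bar\varepsilon\rho^{-K-1}\le C\theta\le1 .$$
Inequalities (8) and (14) complete the proof. ∎

### C. Proof of Theorem 3(ii)

Multiplicities are integers and cannot follow a differential equation, so we randomize them. Let $\mathcal K=\{l:|P_l-P_k|\le\kappa/2\}$, and put
$$\nu=\sum_{l\in\mathcal K}\frac{n_l}nP_l^2\delta_{P_l},\qquad\eta=\theta\min(\varepsilon_{2K+1},\Lambda).$$
Restricting (6) to $\mathcal K$ does not decrease any $\Delta_l$, decreases each $\Pi_l$ by at most a constant factor, and increases $\Pi_k$ by at most a constant factor.

Lemma 2 thus provides a measure $\nu'=\sum_{l\in\mathcal K}w_l'\delta_{P_l'}$ with the same moments as $\nu$ up to order $2m-2$, and whose moment of order $2m-1$ is larger by $\eta$. It satisfies
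$$|P_l'-P_l|\le C\theta\Delta_l,\qquad\Big|w_l'-\frac{n_l}nP_l^2\Big|\le C\theta,\qquad|P_k'-P_k|\ge\frac{c\eta}{\Pi_k^2}. \tag{15}$$

Let $\pi=\frac12\delta_0+\sum_{l=1}^K\frac{n_l}{2n}\delta_{P_l}$. Define a second probability measure $\pi'$ by replacing the atom at $P_l$, for each $l\in\mathcal K$, by a mass $w_l'/(2P_l'^2)$ at $P_l'$, and adjusting the mass at $0$. Then
$$t^2\,d(\pi'-\pi)=\tfrac12\,d(\nu'-\nu).$$

Draw independent powers $t_1,\dots,t_{2n}$ for $2n$ potential antennas, a zero power meaning that the antenna is absent. Use the noise parameter $\max(v/2,\,v+\tau_1-\sum_it_i)$, where $\tau_1=\sum_ln_lP_l$. Let $Q_i$ be the resulting law of $\mathbf Z$ when the first $i$ powers are drawn from $\pi'$ and the others from $\pi$.

To compare $Q_i$ with $Q_{i-1}$, condition on the powers other than $t_i$. By (15), the bound $v\ge n/A$ and Hoeffding's inequality, the following two properties hold with probability at least $1-Ce^{-cn}$:

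- the sum of these powers is within $v/4$ of $\tau_1$;
- at least $2L$ of them belong to $\{P_k,P_k'\}$, so at least $L$ equal a common value $p\in\{P_k,P_k'\}$.

On this event, the maximum in the noise parameter is attained by its second argument. The conditional law of $\mathbf Z$ given $t_i=t$ is then $B*U(t)$, with a probability measure $B$ that does not depend on $t$. As $\pi'-\pi$ has total mass zero,
$$\int U\,d(\pi'-\pi)=\frac12\int R\,d(\nu'-\nu)=\frac\eta2\,R\big[(P_l,P_l')_{l\in\mathcal K}\big].$$
For the last equality, replace $R$ by its interpolation polynomial at the $2m$ nodes; only the leading coefficient contributes. All nodes lie in $\mathcal J$ and within $\kappa$ of $p$. By Proposition 1, the right side has norm at most $C\eta\rho^{-2m-1}$.

Summing over $i$, and using (9) and (11),
$$\|Q_{2n}-Q_0\|\le Cn\eta\rho^{-2K-1}+Cne^{-cn}\le C\theta+Cne^{-cn}\le\tfrac12 .$$
By (8), under one of the two priors, the error is at least $|P_k'-P_k|/2$ with probability at least $3/8$. Under either prior, Hoeffding's inequality shows that the drawn system meets the constraints of the theorem with probability at least $7/8$. Some system meeting these constraints therefore has error probability at least $1/4$, and (15) concludes the proof. ∎

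### D. Discussion

The bounds of Theorem 2 hold uniformly, up to constants, over the neighborhoods in Theorem 3. For part (ii), this is because $n,\gamma,\Delta_l,\Pi_l$ change only by constant factors. For part (i), the constraints imply $|P_k-P_l|\le2|P_k'-P_l'|+\omega_k$, so $\omega_k$ grows by at most a constant factor.

Under Assumption 2, the local minimax error for source $k$ is thus of order $\omega_k$ with known multiplicities, when $\varepsilon_{K+1}\le c$. It is of order $\varepsilon_{2K+1}/\Pi_k^2$ with unknown multiplicities, when $\varepsilon_{2K+1}\le c\Lambda$. Beyond this last limit, some power cannot be located to within a fixed fraction of its $\Delta_k$.

By (9), $\varepsilon_r\asymp(\sigma^4N/M)^{r/2}/n$. Substitution gives the conditions below, where $a\gg b$ means $a/b\to\infty$. Under Assumption 2, each is necessary and sufficient for reaching the stated goal in probability, uniformly over the above neighborhoods.

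| Goal and regime | Known $n_k$ | Unknown $n_k$ |
|---|---|---|
| Consistency for fixed distinct powers, $\sigma^2\asymp n/N$ | $NM\gg n^{2K/(K+1)}$ | $NM\gg n^{4K/(2K+1)}$ |
| Consistency for fixed distinct powers, $N\asymp M\asymp n$ | $\sigma^2\ll N^{1/(K+1)}$ | $\sigma^2\ll N^{1/(2K+1)}$ |
| Error $o(\Delta)$ for $K\ge2$ powers with spacing $\Delta$, $N\asymp M\asymp n$, $\sigma^2\asymp1$ | $\Delta\gg N^{-1/K}$ | $\Delta\gg N^{-1/(2K-1)}$ |

In the first row, sensors and samples matter only through their product, and both may be far fewer than the transmit antennas. For two sources, the thresholds are $n^{4/3}$ and $n^{8/5}$. The other rows show that the noise may grow, and the gaps may shrink, polynomially in $N$. At fixed dimension ratios, the separation conditions of [1] require bounded noise and gaps bounded away from zero.

## VI. Conclusion

Source powers can be estimated without cluster separation and without knowledge of the antenna numbers. Finite-size error bounds were obtained under fourth moments, and were shown to be locally minimax under Assumption 2. This gives the exact orders of the sensing effort, noise level and power spacing at which inference becomes possible. The constants were not optimized, and no numerical comparison with [1] is claimed. Optimality outside Assumption 2, in particular for $N\gg n$ or $M\gg n$, and optimality of the multiplicity estimates are not settled here.

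## Appendix A. Proof of Lemma 2

Let $q=\prod_l(t-x_l)$ and $q_l=q/(t-x_l)$. The $q_l$ form a basis of the polynomials of degree less than $m$, so we may write $\hat q=q+\sum_lb_lq_l$. The conditions $\mathcal L(\hat qq_l)=0$ read
$$w_l\Pi_l^2b_l=-\mathcal E(\hat qq_l)=-\mathcal E(qq_l)-\sum_ib_i\,\mathcal E(q_iq_l). \tag{16}$$
All values of $\mathcal E$ on the far right are at most $C\eta$ in modulus, and $\eta/\Pi_l^2\le c\Delta_l$. For $c$ small, (16) is the fixed point equation of an affine contraction that preserves the unit ball of the maximum norm. It has a unique solution, which is real and satisfies
$$|b_l|\le C\eta/\Pi_l^2\le\Delta_l/(8m).$$

For $|t-x_l|\le\Delta_l/2$,
$$\frac{\hat q(t)}{q_l(t)}=(t-x_l)\big(1+h_l(t)\big)+b_l,\qquad h_l(t)=\sum_{i\ne l}\frac{b_i}{t-x_i}.$$
Here $|h_l|\le1/4$, because $|t-x_i|\ge\Delta_i/2$. The intermediate value theorem gives a root $\hat x_l$ within $2|b_l|$ of $x_l$, and then
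$$\tfrac45|b_l|\le|\hat x_l-x_l|\le\tfrac43|b_l|.$$
These $m$ roots are distinct, so they are all the roots. Under the additional hypothesis, $\mathcal E(\hat qq_l)=\eta$, since $\hat qq_l$ is monic of degree $2m-1$. Then $|b_l|=\eta/(w_l\Pi_l^2)$, which proves the lower bound.

Let $\ell_l$ be the Lagrange polynomials at the nodes $\hat x_l$, and put $\hat w_l=\mathcal L(\ell_l)$. Euclidean division by $\hat q$ shows that $\mathcal L(f)=\sum_l\hat w_lf(\hat x_l)$ for $\deg f<2m$. In particular,
$$\hat w_l=\mathcal L(\ell_l^2)=w_l\ell_l(x_l)^2+\sum_{i\ne l}w_i\ell_l(x_i)^2+\mathcal E(\ell_l^2).$$
For $i\ne l$, both $|\hat x_l-\hat x_i|$ and $|x_l-\hat x_i|$ are within a factor two of $|x_l-x_i|$. Consequently $|\mathcal E(\ell_l^2)|\le C\eta/\Pi_l^2$ and $|\ell_l(x_l)-1|\le C\eta/(\Delta_l\Pi_l^2)$. Finally, for $i\ne l$,
$$\ell_l(x_i)^2\le C\frac{|\hat x_i-x_i|^2\,\Pi_i^2}{|x_i-x_l|^2\,\Pi_l^2}\le C\,\frac\eta{\Delta_i\Pi_i^2}\cdot\frac\eta{\Delta_l\Pi_l^2}\le\frac{C\eta}{\Delta_l\Pi_l^2}.$$
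This gives the bound on $\hat w_l-w_l$. ∎

## Appendix B. Proof of Proposition 1

We extend the densities to complex values of the power, bound their $L^1$ norms, and apply Cauchy's estimates. The norm bound is a second moment computation of the kind used for spiked covariance tests [17], carried out here with complex parameters.

### A. Gaussian densities with complex covariance

For a complex $d\times d$ matrix $\mathbf E$ of operator norm at most $1/4$, define on $\mathbb C^{d\times D}$
$$g_{\mathbf E}(\mathbf y)=\pi^{-dD}\det(\mathbf I+\mathbf E)^{-D}\exp\big(-\operatorname{tr}\mathbf y^{\sf H}(\mathbf I+\mathbf E)^{-1}\mathbf y\big).$$
This function is holomorphic in $\mathbf E$. For Hermitian $\mathbf E$, it is the density of $D$ independent Gaussian columns with covariance $\mathbf I+\mathbf E$.

If $\mathbf F$ also has norm at most $1/4$, the matrix $(\mathbf I+\mathbf E)^{-1}+(\mathbf I+\mathbf F^{\sf H})^{-1}-\mathbf I$ has positive definite Hermitian part. Multiplying it by $\mathbf I+\mathbf E$ on the left and by $\mathbf I+\mathbf F^{\sf H}$ on the right gives $\mathbf I-\mathbf E\mathbf F^{\sf H}$. Gaussian integration thus yields
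$$\int g_{\mathbf E}\,\overline{g_{\mathbf F}}/g_0=\det(\mathbf I-\mathbf E\mathbf F^{\sf H})^{-D}.$$
Let now $\mathbf E$ be random, and let $\mathbf F$ be an independent copy. By the Cauchy–Schwarz inequality,
$$\|\mathrm Eg_{\mathbf E}\|_{L^1}^2\le\mathrm E\,|\det(\mathbf I-\mathbf E\mathbf F^{\sf H})|^{-D}. \tag{17}$$

**Lemma 3.** *Let $\mathbf u$ be uniform on the unit sphere of $\mathbb C^d$, and $f_{\alpha,\beta}=\mathrm Eg_{\alpha\mathbf I+\beta\mathbf u\mathbf u^{\sf H}}$. Then $\|f_{\alpha,\beta}\|_{L^1}\le2$ for all complex $\alpha,\beta$ with*
$$|\alpha|\le\frac1{8\sqrt{dD}},\qquad|\beta|\le\frac18\min\big(1,\sqrt{d/D}\big).$$

*Proof.* Let $\mathbf u'$ be an independent copy of $\mathbf u$. Put $\zeta=|\mathbf u^{\sf H}\mathbf u'|^2$ and $\mathbf B=(\alpha\mathbf I+\beta\mathbf u\mathbf u^{\sf H})(\alpha\mathbf I+\beta\mathbf u'\mathbf u'^{\sf H})^{\sf H}$. Expanding the product shows that both $|\operatorname{tr}\mathbf B|$ and $\|\mathbf B\|_F^2$ are at most $d|\alpha|^2+2|\alpha\beta|+|\beta|^2\zeta$. Since $\mathbf B$ has operator norm at most $1/16$, the logarithmic series gives
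$$-D\log|\det(\mathbf I-\mathbf B)|\le D\big(|\operatorname{tr}\mathbf B|+\|\mathbf B\|_F^2\big)\le\frac{3+d\zeta}{32}.$$
We have $\mathrm E\zeta^j=j!/[d(d+1)\cdots(d+j-1)]\le j!/d^j$, and hence $\mathrm Ee^{d\zeta/32}\le32/31$. The claim follows from (17). ∎

Rescaling, convolution with a probability measure and application of a Markov kernel do not increase the total variation norm. We use this below without further mention.

### B. The case $\rho\ge\rho_0$

It suffices to treat $U_0(t)=\Gamma_{s-t}*\mu_t$. By transposition, we may assume $N\le M$. We show that
$$\|U_0^{(j)}(t)\|\le C\rho^{-j},\qquad0\le t\le2A,\quad j\le2K+3. \tag{18}$$
Given $\mathbf g$, the $M$ columns are independent Gaussian vectors with covariance $\boldsymbol\Sigma_t=(s-t)\mathbf I+t\mathbf g\mathbf g^{\sf H}$. Put $T=\|\mathbf g\|^2/N$.

Suppose first that $T\le2$, and condition on $T$ only. Up to scaling, the density is $f_{\alpha,\beta}$ with $d=N$, $D=M$, $\alpha=-t/s$ and $\beta=tNT/s$. By Lemma 3, it is holomorphic in $t$, with $L^1$ norm at most $2$, on the disc
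$$|t|\le\frac s{16\sqrt{NM}}=\frac\rho{64K}.$$
Take $\rho_0=256KA$, so that $[0,2A]$ lies in the concentric disc of half the radius. Cauchy's estimates bound the $j$-th derivative by $C\rho^{-j}$.

Suppose next that $T>2$, and condition on $\mathbf g$. Fix $t\in[0,2A]$, so that $\boldsymbol\Sigma_t\succeq(s/2)\mathbf I$. For complex $z$,
$$\boldsymbol\Sigma_z=\boldsymbol\Sigma_t^{1/2}(\mathbf I+\mathbf E)\boldsymbol\Sigma_t^{1/2},\qquad\|\mathbf E\|_F\le4|z-t|NT/s .$$
If $|z-t|\le s/(16NT\sqrt M)$, then $\|\mathbf E\|_F\le1/(4\sqrt M)$. By (17), the squared $L^1$ norm is then at most $\exp(2M\|\mathbf E\|_F^2)\le2$. Cauchy's estimates bound the $j$-th derivative at $t$ by $C(T\sqrt N/\rho)^j$.

On the event $T>2$, we have $T\sqrt N\le2\sqrt N(T-1)$. Since $T$ is an average of $N$ independent exponential variables of mean one, every moment of $\sqrt N|T-1|$ is bounded uniformly in $N$. Averaging over $\mathbf g$, with dominated convergence to justify differentiation, proves (18).

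Finally, (10) shows that $\mathcal FU'(0)=0$, so $U'(0)=0$. Hence
$$V(t)=\int_0^1U''(yt)\,dy,\qquad R(t)=\int_0^1(1-y)\,U''(yt)\,dy,$$
and the bounds on $V$ and $R$ follow from (18).

### C. The case $\rho<\rho_0$

Here $\rho\asymp1$. Since $t\ge1/(2A)$ and $\|U(0)\|=1$, it suffices to bound the derivatives of $U$ near $p$ by constants. We treat the factors $\Gamma_{s-t}$ and $\mu_t*\mu_p^{*L}$ separately.

By Lemma 3 with $\beta=0$, the map $t\mapsto\Gamma_{s-t}$ extends holomorphically, with norm at most $2$, to a disc of radius $s/(16\sqrt{NM})\ge c$ around each point of $[0,2A]$.

The measure $\mu_t*\mu_p^{*L}$ is the law of $\mathbf G_0\mathbf D^{1/2}\mathbf X_0$, where $\mathbf D=\operatorname{diag}(t,p,\dots,p)$ has size $L+1$ and $\mathbf G_0,\mathbf X_0$ are standard Gaussian matrices. This law is unchanged if $\mathbf X_0$ is replaced by $\mathbf O\mathbf X_0$, with $\mathbf O$ an independent Haar unitary matrix. Given $\mathbf O$, the $N$ rows of $\mathbf G_0\mathbf D^{1/2}\mathbf O$ are independent Gaussian vectors with covariance $p\mathbf I+(t-p)\mathbf u\mathbf u^{\sf H}$, where $\mathbf u$ is uniform on the sphere.

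Thus $\mu_t*\mu_p^{*L}$ is the image of $f_{0,(t-p)/p}$, with $d=L+1$ and $D=N$, under a Markov kernel that does not depend on $t$. Because $L+1\ge N/(4KA^2)$, Lemma 3 gives a holomorphic extension of norm at most $2$ to a disc $|t-p|\le2\kappa_0$, with $\kappa_0$ depending only on $K$ and $A$. Cauchy's estimates and Leibniz's rule complete the proof. ∎

## References

[1] R. Couillet, J. W. Silverstein, Z. Bai and M. Debbah, "Eigen-inference for energy estimation of multiple sources," arXiv:1001.3934, 2010.

[2] X. Mestre, "Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[3] J. Yao, R. Couillet, J. Najim and M. Debbah, "Fluctuations of an improved population eigenvalue estimator in sample covariance matrix models," arXiv:1108.5266, 2011.

[4] Z. Bai, J. Chen and J. Yao, "On estimation of the population spectral distribution from a high-dimensional sample covariance matrix," *Aust. N. Z. J. Stat.*, vol. 52, 2010.

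[5] J. Yao, A. Kammoun and J. Najim, "Estimation of the covariance matrix of large dimensional data," arXiv:1201.4672, 2012.

[6] I. M. Johnstone, Y. Wu and R. Xie, "Method of moments estimation of high-dimensional covariance using a parametric model," arXiv:2608.01590, 2026.

[7] W. Kong and G. Valiant, "Spectrum estimation from samples," *Ann. Statist.*, vol. 45, 2017.

[8] Y. Li, H. L. Nguyen and D. P. Woodruff, "On sketching matrix norms and the top singular vector," in *Proc. SODA*, 2014.

[9] Y. Li and D. P. Woodruff, "Tight bounds for sketching the operator norm, Schatten norms, and subspace embeddings," in *Proc. APPROX/RANDOM*, 2016.

[10] L. F. Yang, "Near-optimal bounds for sketching the Schatten norms," arXiv:2608.22247, 2026.

[11] S. Thépaut and N. Verzelen, "Optimal estimation of Schatten norms of a rectangular matrix," arXiv:2111.13551, 2021.

[12] R. Chhaibi, F. Gamboa, S. Kammoun and M. Velasco, "Estimation of large covariance matrices via free deconvolution: computational and statistical aspects," arXiv:2305.05646, 2023.

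[13] P. Heinrich and J. Kahn, "Strong identifiability and optimal minimax rates for finite mixture estimation," *Ann. Statist.*, vol. 46, 2018.

[14] Y. Wu and P. Yang, "Optimal estimation of Gaussian mixtures via denoised method of moments," *Ann. Statist.*, vol. 48, 2020.

[15] S. Hundrieser, T. Manole, D. Litskevich and A. Munk, "Local Poisson deconvolution for discrete signals," arXiv:2508.00824, 2025.

[16] O. Lepski, A. Nemirovski and V. Spokoiny, "On estimation of the $L_r$ norm of a regression function," *Probab. Theory Related Fields*, vol. 113, 1999.

[17] A. Onatski, M. J. Moreira and M. Hallin, "Asymptotic power of sphericity tests for high-dimensional data," *Ann. Statist.*, vol. 41, 2013.
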